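\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{LEM}{\textbf{Lemma}}[section]
\newtheorem{CLA}{\textbf{Claim}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill $\blacksquare$\par\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}
\title{Hamiltonian cycles in vertex-deleted subgraphs:\\ a disproof of Gr\"unbaum's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Let $k$ be a positive integer. An $n$-vertex graph is $k$-hypohamiltonian if its longest cycles have $n-k$ vertices and the deletion of any $k$ vertices leaves a hamiltonian graph. Replacing cycles by paths defines $k$-hypotraceable graphs. For $k=1$ these are the classical hypohamiltonian and hypotraceable graphs. Gr\"unbaum conjectured in 1974 that no such graphs exist for $k\ge 2$. We disprove the conjecture for every $k\ge2$, for both cycles and paths: there are $k$-hypohamiltonian graphs and $k$-hypotraceable graphs of every sufficiently large order, with maximum degree bounded in terms of $k$. This also answers a question of Katona, Kostochka, Pach and Stechkin.

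\vspace{2mm}

\section{Introduction}

All graphs are finite and undirected, and they are simple unless called multigraphs. We write $V(G)$ and $E(G)$ for the vertices and edges of a graph $G$, and $G-X$ for the graph left after deleting $X\subseteq V(G)$. A graph is {\it hamiltonian\/} if it has a spanning cycle, and {\it traceable\/} if it has a spanning path. A cycle or path {\it omits\/} the vertices that do not lie on it.

Let $k\ge1$. We call $G$ {\it $k$-hypohamiltonian\/} if every cycle of $G$ omits at least $k$ vertices and $G-X$ is hamiltonian for every set $X$ of $k$ vertices. We call $G$ {\it $k$-hypotraceable\/} if every path of $G$ omits at least $k$ vertices and $G-X$ is traceable for every such $X$. The classes of $n$-vertex graphs with these properties are usually denoted by $\Gamma(n;k)$ and $\Pi(n;k)$. The Petersen graph is $1$-hypohamiltonian, and infinite families of both kinds are known for $k=1$; see Thomassen~\cite{Tho}. In 1974, Gr\"unbaum~\cite{Gru} conjectured that $\Gamma(n;k)$ and $\Pi(n;k)$ are empty whenever $k\ge2$. In 1989, Katona, Kostochka, Pach and Stechkin~\cite{KKPS} asked the related question of whether a graph must be hamiltonian if the deletion of any two vertices leaves a hamiltonian graph.

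Several weaker properties are known to be attainable. Gr\"unbaum~\cite{Gru} and T.~Zamfirescu~\cite{TZ} constructed graphs in which any two vertices are omitted by some longest path or cycle, which is allowed to omit other vertices too. C.~T.~Zamfirescu~\cite{CZ} and Goedgebeur, Renders, Wiener and Zamfirescu~\cite{GRWZ} studied non-hamiltonian graphs that become hamiltonian when any two {\it adjacent\/} vertices are deleted. In support of the conjecture, Kashima, Ozeki and Zhang~\cite{KOZ} recently bounded the maximum degree of a possible counterexample and ruled out counterexamples whose order is small in terms of $k$. To our knowledge, the conjecture has not been decided for any $k\ge2$. We show that it fails for all of them.

\begin{THM}\label{main}
For every integer $k\ge2$ there are integers $n_0$ and $\Delta$ such that, for every $n\ge n_0$, there exist a $k$-hypohamiltonian graph and a $k$-hypotraceable graph, each with $n$ vertices and maximum degree at most $\Delta$.
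\end{THM}

The case $k=2$ answers the question from~\cite{KKPS} in the negative. Both constants must depend on $k$, since a $k$-hypohamiltonian graph has minimum degree at least $k+2$. Our values are enormous, and we do not know the order of a smallest $2$-hypohamiltonian graph.

Part of our construction resembles a device from Shan's proof~\cite{Shan} that $15$-tough $(P_2\cup P_3)$-free graphs are hamiltonian. There, vertices that are hard to put on a cycle are made the centers of a $K_{1,2}$-matching, that is, of disjoint copies of $K_{1,2}$, with the leaves in a cutset. The stars are then inserted into a long cycle. We use such a matching for two purposes. In our graphs the vertices near a deleted set $X$ are the centers of a $K_{1,2}$-matching whose leaves lie in a set of {\it hubs}. The stars put these vertices on a cycle. They also keep $X$ off the cycle, because they use up both cycle edges at the vertices around $X$. The main work is to force every long cycle to contain such a matching. For this the graph carries $k+1$ Boolean circuits, any one of which can decide which hubs are available. The deletion of $k$ vertices leaves some circuit intact, and a count of the edges at the hubs shows that every long cycle obeys one of the circuits.

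We borrow three standard tools from complexity theory: the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}, the encoding of circuits by exactly-one clauses, which goes back to Tseitin~\cite{Tse} and Schaefer~\cite{Sch}, and the use of an expander to keep copies of a variable equal, due to Papadimitriou and Yannakakis~\cite{PY}. The only results used without proof are Lemmas~\ref{bol} and~\ref{eh}.

\section{Proof of Theorem~\ref{main}}

We first fix some terminology. A set of edges is {\it even\/} if every vertex is incident with an even number of them. Such a set is an edge-disjoint union of cycles. The {\it incidence graph\/} of a hypergraph is the bipartite graph joining each hyperedge to the vertices that it contains. A {\it clause\/} is a list of literals, that is, of Boolean variables $x$ and negated variables $\bar x$. A {\it formula\/} is a list of clauses, and a {\it solution\/} is an assignment under which every clause has {\it exactly one\/} true literal. The gates of a Boolean circuit have at most two inputs, and the {\it size\/} of a circuit is its number of inputs and gates.

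\begin{LEM}[Bollob\'as~\cite{Bol}]\label{bol}
For every sufficiently large even $N$ there is a cubic graph $\mathcal E_N$ on $N$ vertices in which every set $Y$ of at most $N/2$ vertices is joined to its complement by at least $|Y|/6$ edges.
\end{LEM}

\begin{LEM}[Erd\H{o}s and Hajnal~\cite{EH}]\label{eh}
For all integers $M,g,\chi\ge2$ there is a finite $M$-uniform hypergraph whose incidence graph has girth greater than $g$, and in which every coloring of the vertices with $\chi$ colors has a monochromatic hyperedge.
\end{LEM}

We use these results in the following forms.

\begin{LEM}\label{giant}
For every $S\subsetneq V(\mathcal E_N)$, a largest component of $\mathcal E_N-S$ contains all but at most $20|S|$ vertices of $\mathcal E_N$.
\end{LEM}

\pf Each other component has at most $N/2$ vertices. If it has $y$ vertices, then it sends at least $y/6$ edges to $S$. At most $3|S|$ edges enter $S$, so these components have at most $18|S|$ vertices in total.
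\qed

\begin{LEM}\label{hyper}
Let $k,\lambda,g,M\ge2$ be integers with $M$ even. There is a hypergraph $\mathcal H$, on $h\ge1$ vertices say, with a weight in $\{0,\dots,k\}$ on each hyperedge, such that
\begin{enumerate}[(i)]
\item the incidence graph of $\mathcal H$ has girth greater than $g$;
\item every hyperedge has size in $\{2,4,\dots,M\}$;
\item each possible combination of size and weight occurs on at least $\lambda h$ hyperedges.
\end{enumerate}
\end{LEM}

\pf Apply Lemma~\ref{eh} with $\chi=\lambda(k+1)M^2$, and choose the hypergraph with the least number $h$ of vertices. Every vertex lies in at least $\chi$ hyperedges, as otherwise a proper coloring of the other vertices would extend to it. So there are at least $\lambda(k+1)Mh$ hyperedges. Distribute them among the $(k+1)M/2$ combinations, at least $\lambda h$ to each, and shrink every hyperedge to its assigned size. Shrinking creates no cycle in the incidence graph.
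\qed

\begin{LEM}\label{formula}
For a circuit of size $m$ there is a formula with $O(m)$ clauses such that an assignment to the inputs is accepted if and only if it extends to a solution. Each clause has at most five literals, and each variable occurs at most four times.
\end{LEM}

\pf By inserting $O(m)$ identity gates, we may assume that every value is read at most twice. Take a variable for each input and each gate. For each gate, take a further variable $y_\tau$ for each of the at most four rows $\tau$ of its truth table, and the clause consisting of these variables. For each input or output $x$ of the gate, add the clause consisting of $\bar x$ and those $y_\tau$ for which $x$ is true in row $\tau$. These clauses say that one row is chosen and that the values at the gate agree with it. Finally, add a clause whose only literal is the output of the circuit.
\qed

\begin{LEM}\label{merge}
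Let $\mu$ be a matching in the complete graph on $z_1,\dots,z_p$, where $p\ge3$. Then $\mu$ lies in a hamiltonian cycle all of whose other edges $z_az_b$ satisfy $|a-b|\le3$.
\end{LEM}

\pf List the vertices in order, writing those covered by $\mu$ once and the others twice. The list has even length $2m$. Let $e_j$ be an edge joining entries $2j-1$ and $2j$. These edges and $\mu$ form a $2$-regular multigraph, possibly with loops, in which every cycle contains some $e_j$. For $j=1,\dots,m-1$ in turn, if $e_j$ and $e_{j+1}$ lie on different cycles, exchange the end $2j$ of $e_j$ with the end $2j+1$ of $e_{j+1}$. This merges the two cycles. At the end there is a single cycle, and $e_j$ joins one of the entries $2j-2,2j-1$ to one of the entries $2j,2j+1$.
\qed

\medskip
We now construct the graph. Fix $k\ge2$ and put
\begin{gather*}
q=k+1,\qquad d=k+6,\qquad \rho=2k+2,\qquad r=k(2\rho+2),\\
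M=2d^{\,r+1},\qquad K=2k+qM,\qquad R=(r+22)K,\qquad g=30dRK.
\end{gather*}
A cycle is {\it short\/} if its length is at most $g$. The numbers $1,\dots,q$ are {\it colors}. Let $\lambda$ be an integer depending only on $k$, to be specified in Step~3, and let $\mathcal H$ and $h$ be given by Lemma~\ref{hyper}. Let $w$ be an integer that is sufficiently large in terms of $k$ and $\mathcal H$. Finally, let $\Omega$ be a set of at most one vertex. It will be empty for cycles and nonempty for paths.

\step{Step 1: Hubs, links and names.}
Take disjoint sets $Z_1,\dots,Z_q$ of $2hw$ new vertices each, and further vertices $a_i,b_i$ for each color $i$. Put
$$Z=\bigcup_{i=1}^q\big(Z_i\cup\{a_i,b_i\}\big),\qquad Z_i^+=Z_i\cup\Omega,\qquad \ell=2(|Z|+1).$$
The vertices of $Z\cup\Omega$ are the {\it hubs}. We define a multigraph $H$ on the hubs, whose edges are called {\it links}. The {\it fixed links of color $i$\/} form a path from $a_i$ to $b_i$ with interior $Z_i^+$. Choose a linear order on $Z-Z_i$, and join two of its hubs by a {\it free link of color $i$\/} whenever their positions differ by at most $k+3$.

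In each $Z_i$ we place $w$ vertex-disjoint copies of $\mathcal H$. Their hyperedges are called {\it names}, and they keep their weights. Let $H^*$ be obtained from $H$ by adding a vertex for each name and joining it to the hubs in that name by {\it incidence edges}. We choose the copies so that
\begin{equation}\label{place}
\text{no short cycle of $H^*$ contains an incidence edge.}
\end{equation}
To do so, place the copies one at a time, each on $h$ unused hubs that are pairwise at distance greater than $g$ in the multigraph built so far. Such hubs exist because at least $hw$ hubs of $Z_i$ are unused, while the maximum degree is bounded independently of $w$. A new cycle either lies in the incidence graph of the new copy or contains an old path between two of the chosen hubs. Hence it is not short.

\step{Step 2: Plans and formulas.}
An {\it $i$-plan\/} is a triple $(L,U,\mathcal N)$, where $L$ is a set of free links of color $i$, $U\subseteq Z-Z_i$, and $\mathcal N$ is a set of at most $q$ pairwise disjoint names contained in $Z-Z_i-U$, such that the following hold.
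\begin{enumerate}[(P1)]
\item The weights of the names in $\mathcal N$ sum to $k-|U|$.
\item In the multigraph formed by $L$ and the fixed links of color $i$, a hub of $Z-Z_i$ has degree $0$ if it is in $U$, degree $1$ if it is in a name of $\mathcal N$, and degree $2$ otherwise.
\end{enumerate}

Plans can be recognized by a small circuit. It has an input $x_e$ for each free link $e$ of color $i$, and an input for each hub of $Z-Z_i$ that records membership in $U$. It also has $q$ registers. A register has one input for each copy of $\mathcal H$ in $Z-Z_i$, and one input for each member of $E(\mathcal H)\cup\{\emptyset\}$. The circuit checks that exactly one input of each of these two kinds is true, so that the register holds a name or is empty. For each register it computes the weight of the chosen hyperedge and, for each vertex of $\mathcal H$, whether the hyperedge contains that vertex. This is done once for all the copies, with a number of gates independent of $w$. One further gate per hub and register then decides whether the hub lies in the name held by the register. Disjointness and (P2) take $O_k(1)$ gates per hub, and so does (P1), using a counter that stops at $k+1$. Since $w$ is large, the total size is $O_k(\ell)$, with a constant that does {\it not\/} depend on $\mathcal H$.

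Add an input $s_i$. Let the circuit accept if $s_i$ is true and the other inputs describe an $i$-plan, or if $s_i$ and all the $x_e$ are false. Apply Lemma~\ref{formula}, call the variables other than $s_i$ {\it ordinary}, and add the clause $(x,\bar x)$ for every ordinary variable $x$. We obtain a formula $\Phi_i$ with $O_k(\ell)$ clauses in which each variable occurs at most six times, and which has the following properties.
\begin{enumerate}[(F1)]
\item There is a solution with $s_i$ false, and in every such solution all the $x_e$ are false.
\item A set $L$ equals $\{e\,|\, x_e\text{ is true}\}$ for some solution with $s_i$ true if and only if there is an $i$-plan $(L,U,\mathcal N)$.
\end{enumerate}
Formulas of different colors have disjoint sets of variables.

\step{Step 3: The graph $G_0$.}
Take the following clauses, where $N$ is specified below:
\begin{itemize}
\item for each $i$, $R$ copies of every clause of $\Phi_i$, the {\it logic clauses of color $i$};
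\item for each $i$, $N$ copies of $(s_i,\bar s_i)$, the {\it core clauses of color $i$};
\item $21\ell+1$ copies of $(s_1,\dots,s_q)$, the {\it selector clauses}, which have no color.
\end{itemize}
Represent each clause by two new vertices, its {\it poles}, joined by parallel edges labelled with its literals. Label each free link $e$ with $x_e$, and each fixed link of color $i$ with $s_i$. The links and the edges of the clauses are the {\it wires}. We {\it couple\/} certain pairs of wires, always with complementary labels.
\begin{enumerate}[(C1)]
\item For each ordinary variable $x$, every wire labelled $x$ is coupled with every wire labelled $\bar x$.
\item The core clauses of color $i$ are identified with the vertices of $\mathcal E_N$. For two adjacent clauses, each wire of one is coupled with the complementary wire of the other.
\item Each wire labelled $s_i$ or $\bar s_i$ in a logic or selector clause is coupled with the complementary wire of one core clause. Each fixed link is coupled with the complementary wires of $2R$ core clauses. No core clause is used more than once in (C3).
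\end{enumerate}
Let $N$ be the least even number for which (C3) is possible for all colors. Then $21\ell<N=O_k(\ell)$. Each wire is coupled with at least one and at most $7R$ wires, and each ordinary literal labels at least $R$ wires of logic clauses.

If a wire has $m$ couplings, subdivide it $4m$ times, and call the resulting path its {\it rail}. Divide the interior of the rail into $m$ {\it blocks\/} of four consecutive vertices, one for each coupling. If $u_1u_2u_3u_4$ and $u_1'u_2'u_3'u_4'$ are the two blocks of a coupling, join $u_j$ to $u_j'$ by a new path for $j=1,\dots,4$. The two blocks and these four paths form a {\it ladder}. Next, order the clauses cyclically so that those of each color are consecutive and different colors are separated by selector clauses. Join the second pole of each clause to the first pole of the next by a new path, called a {\it strap}. The straps and the four new paths of each ladder are the {\it cords}, and each cord is given $2g$ interior vertices.

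The resulting simple graph has $O_k(\ell)$ vertices. So it has at most $c_1hw$ vertices, for an integer $c_1$ that depends only on $k$ and not on $\mathcal H$. We may therefore specify
$$\lambda=4(K+1)3^Mc_1.$$
Given a sufficiently large $n$, take $w=\lfloor n/(c_1h)\rfloor$, and lengthen one strap until there are exactly $n$ vertices outside $\Omega$. This is the graph $G_0$. Note that $n\le 2c_1hw$.

Let $F=G_0-(Z\cup\Omega)$. For $T\subseteq V(F)$, let $B_j(T)$ be the set of vertices at distance at most $j$ from $T$ {\it in $F$}. The graph $F$ has maximum degree at most $d$, and each of its components contains a cord. Thus, for all $v\in V(F)$,
\begin{equation}\label{balls}
|B_k(v)|>k\qquad\text{and}\qquad |B_r(v)|\le M/2 .
\end{equation}

The poles and the vertices of the blocks are called {\it nodes}. Each node is an end of exactly one cord. Split the interior of each cord into two subpaths of at least $g$ vertices, and let the {\it cell\/} of a node consist of the node and the subpath next to it. The cells partition $V(F)$. The nodes {\it of\/} a wire are the interior vertices of its rail, and the nodes {\it of\/} a clause are its poles and the nodes of its wires. Let $V_i$ be the union of the cells of the nodes of all clauses and links of color $i$. A cord leaving $V_i$ ends at a node of a selector clause, and no other edge of $F$ leaves $V_i$. As $g>2r$,
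\begin{equation}\label{apart}
\text{$B_r(v)$ meets at most one $V_i$, and none if $v$ is a pole of a selector clause.}
\end{equation}
The first and last edges on the rail of a link of color $i$ are called {\it ports of color $i$}.

The {\it route\/} of a wire is the path obtained from its rail by replacing each block $u_1u_2u_3u_4$ with the path that visits
$$u_1,\ u_1',\ u_2',\ u_2,\ u_3,\ u_3',\ u_4',\ u_4$$
in this order, using the four cords of the ladder. The interior of the route consists of exactly the vertices of the ladders of that wire. Coupled wires have complementary labels, so under any truth assignment
\begin{equation}\label{routes}
\text{every vertex of a ladder lies on the route of exactly one wire with a true label.}
\end{equation}

\step{Step 4: Patches.}
A {\it patch\/} is a tuple $(c,T,Y,\varphi)$ in which $c\in T\subseteq V(F)$, $B_{\rho+1}(T)\subseteq B_r(c)$, $Y\subseteq T$, $|Y|\le k$, and $\varphi\colon V(F)\to\{0,1,2\}$ is a function with even sum such that
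$$\varphi=2\ \text{ on }B_\rho(T)-Y,\qquad \varphi=0\ \text{ on $Y$ and outside }B_{\rho+1}(T).$$
Its {\it center\/} is $c$, its {\it weight\/} is $|Y|$, and its {\it size\/} is $\sum_v\varphi(v)$. By~\eqref{balls}, the size lies in $\{2,4,\dots,M\}$, and each vertex is the center of at most $9^{M/2}=3^M$ patches. A color $j$ is {\it permitted\/} for the patch if $B_r(c)$ is disjoint from $V_i$ for every $i\ne j$.

Add the name vertices and the incidence edges to $G_0$. A short cycle of this graph contains no edge of a cord. So if it contains an incidence edge, then it consists of incidence edges and whole rails of links, contrary to~\eqref{place}.

For each patch and each permitted color $j$, we now {\it assign\/} to the patch $K+1$ names in $Z_j$ that have its size and weight. No name is assigned twice, and some names remain unassigned. We make the assignments one at a time. Each time, we choose a name whose vertex is at distance greater than $g$ from the center of the patch in the current graph, and join these two vertices by an edge called a {\it tie}. This is always possible. Indeed, $Z_j$ contains at least $\lambda hw$ names of the required size and weight, at most $(K+1)3^Mn\le\lambda hw/2$ names in $Z_j$ are ever assigned, and the maximum degree stays bounded independently of $w$. Let $A$ be the final graph. Adding a tie creates no short cycle, so
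\begin{equation}\label{girth}
\text{no short cycle of $A$ contains an incidence edge or a tie.}
\end{equation}
In particular, the names assigned to one patch are pairwise disjoint.

\step{Step 5: The graph $G$.}
For each name $\nu$ assigned to a patch $(c,T,Y,\varphi)$, add to $G_0$ one edge from each hub of $\nu$ to $V(F)$, so that each $v\in V(F)$ receives exactly $\varphi(v)$ of these edges. They are the {\it repair edges of $\nu$}. They include a $K_{1,2}$-matching whose centers are the vertices of $B_\rho(T)-Y$.

For a repair edge $e=zv$ of $\nu$, with $z\in\nu$, let $\pi(e)$ be a path in $A$ that consists of the incidence edge $z\nu$, the tie $\nu c$, and a shortest path in $F$ from $c$ to $v$. Its length is at most $r+2$. By~\eqref{girth}, no repair edge is parallel to another repair edge or to an edge of $G_0$. Distinct repair edges give paths with distinct incidence edges.

Finally, if $\Omega=\{\omega\}$, join $\omega$ to every vertex not yet adjacent to it. The new edges from $\omega$ to $V(F)$ are also called repair edges. The resulting graph is $G$. It has vertex set $V(G_0)$; the name vertices, incidence edges and ties belong only to the auxiliary graph $A$. By the definition of a permitted color,
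\begin{equation}\label{home}
\text{every repair edge with an end in $V_i$ has its other end in $Z_i^+$.}
\end{equation}
The maximum degree of $G-\Omega$ is bounded in terms of $k$.

\begin{LEM}\label{complete}
If $X\subseteq V(G)-\Omega$ and $|X|=k$, then $G-X$ is hamiltonian.
\end{LEM}

\pf Put $U=X\cap Z$ and $X_F=X\cap V(F)$. There are $k+1$ colors, so by~\eqref{apart} we can choose $i$ such that $U$ is disjoint from $Z_i\cup\{a_i,b_i\}$ and $B_r(X_F)$ is disjoint from $V_i$. Make $s_i$ true. For each $j\ne i$, use (F1) to fix a solution of $\Phi_j$ with $s_j$ false. Then all links of colors other than $i$ have false labels.

Every clause other than a logic clause of color $i$ now has exactly one true wire. Let $C_0$ be the cycle formed by the routes of these wires, all the straps, and a temporary edge between the poles of each logic clause of color $i$. The ladders of the links and logic clauses of color $i$ lie inside $V_i$. So by~\eqref{routes}, $C_0$ contains every vertex of $F-V_i$. Both edges of $C_0$ at such a vertex are edges of $F$.

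Join two vertices of $X_F$ in an auxiliary graph if their distance in $F$ is at most $2\rho+2$. Let $T_1,\dots,T_p$ be the vertex sets of its components, where $0\le p\le k$. For $1\le t\le p$, put $Y_t=T_t$ and choose $c_t\in T_t$. Since $w$ is large, some pole $c_0$ of a selector clause lies outside $B_{2\rho+2}(X_F)$. Put $T_0=\{c_0\}$ and $Y_0=\emptyset$. The sets $B_{\rho+1}(T_t)$, $0\le t\le p$, are pairwise disjoint. Moreover, $B_{\rho+1}(T_t)\subseteq B_r(c_t)$, and $B_r(c_t)$ is disjoint from $V_i$.

Delete from $C_0$ every edge with an end in some $B_\rho(T_t)$, and then delete the isolated vertices of $X_F$. What remains is a union $P$ of disjoint paths, some of them single vertices. Define $\varphi_t(v)=2-\deg_P(v)$ for $v\in B_{\rho+1}(T_t)-Y_t$, and $\varphi_t(v)=0$ elsewhere. The sum of $\varphi_t$ equals twice the number of deleted edges that meet $B_\rho(T_t)$, minus $2|Y_t|$. Hence $(c_t,T_t,Y_t,\varphi_t)$ is a patch. By~\eqref{apart}, it has a permitted color different from $i$.

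For $t=0,\dots,p$ in turn, choose a name $\nu_t\subseteq Z-Z_i$ that is assigned to this patch and is disjoint from $U$ and from the names already chosen. This is possible because there are $K+1$ disjoint candidates and at most $K$ hubs to avoid. Put $\mathcal N=\{\nu_0,\dots,\nu_p\}$. Adding the repair edges of these names to $P$ gives disjoint paths whose ends are exactly the hubs in the names of $\mathcal N$. Add also the path of fixed links of color $i$. The pairs of ends of all these paths form a matching $\mu$ on $Z-Z_i-U$.

Apply Lemma~\ref{merge} to $\mu$, using the order on $Z-Z_i$ from Step~1. Since $|U|\le k$, we get a set $L$ of free links of color $i$ such that $L\cup\mu$ is a cycle with vertex set $Z-Z_i-U$. Then $(L,U,\mathcal N)$ is an $i$-plan. By (F2), $\Phi_i$ has a solution in which $s_i$ is true and the true free links are those of $L$.

In the cycle $L\cup\mu$, replace each edge of $\mu$ by the path that it represents. Then replace each link by its route, and each temporary edge by the route of the true wire of its clause. By~\eqref{routes}, the result is a hamiltonian cycle of $G-X$.
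\qed

\begin{LEM}\label{sound}
Every cycle of $G$ omits at least $k$ vertices.
\end{LEM}

\pf Let $C$ be a cycle that omits at most $k$ vertices. We will find $k$ vertices that it omits.

Call a node {\it dirty\/} if some repair edge of $C$ has an end in its cell, and {\it clean\/} otherwise. A block, wire or clause is clean if all its nodes are clean, and dirty otherwise. Every repair edge has an end at a hub, so there are at most $\ell$ dirty nodes.

Let $v$ be a clean node. Its cell has more than $k$ other vertices, so one of them lies on $C$. Each of these vertices has only two incident edges that are not repair edges. Hence $C$ contains every cord edge with an end in the cell, and so it contains exactly one rail edge at $v$.

It follows that a clean block $u_1u_2u_3u_4$ is in one of two states. It is {\it on\/} if $C$ contains $u_2u_3$ and the two rail edges leaving the block. It is {\it off\/} if $C$ contains $u_1u_2$ and $u_3u_4$. In each state $C$ contains no other rail edge at the block. Consecutive clean blocks on a rail have the same state, so a clean wire is itself on or off. By looking at a pole, we see that a clean clause has exactly one wire that is on. Furthermore,
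\begin{equation}\label{xor}
\text{if both blocks of a ladder are clean, then one is on and the other is off.}
\end{equation}
For if they had the same state, then two cords and two rail edges of the ladder would form a cycle contained in $C$. This cycle would equal $C$, but it omits more than $k$ vertices.

Give a clean core clause of color $j$ the value true if its wire labelled $s_j$ is on, and false otherwise. By (C2) and~\eqref{xor}, adjacent clean core clauses have the same value. Delete the dirty core clauses of color $j$ from $\mathcal E_N$ and choose a largest remaining component. Call its clauses {\it reliable}, and call all other core clauses of color $j$ {\it unreliable}. We give $s_j$ the common value of the reliable clauses. By~\eqref{xor},
\begin{equation}\label{read}
\begin{gathered}
\text{a clean block that shares its ladder with a wire of a reliable clause}\\
\text{is on if and only if the label of its own wire is true.}
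\end{gathered}
\end{equation}

\begin{CLA}\label{one}
Exactly one of $s_1,\dots,s_q$ is true.
\end{CLA}

\begin{claimproof}
By Lemma~\ref{giant}, there are at most $20\ell$ unreliable clauses in total. By (C3), each is coupled with at most one selector clause. At most $\ell$ selector clauses are dirty. So one of the $21\ell+1$ selector clauses is clean and is coupled only with reliable clauses. Exactly one of its wires is on, and~\eqref{read} applies.
\end{claimproof}

From now on, $i$ is the color for which $s_i$ is true.

\begin{CLA}\label{decode}
Suppose that the clauses of color $j$ have at most $K$ dirty nodes in total. Then the value of $s_j$ extends to a solution of $\Phi_j$ such that a clean wire labelled with an ordinary literal of $\Phi_j$ is on if and only if that literal is true.
\end{CLA}

\begin{claimproof}
Let $x$ be an ordinary variable of $\Phi_j$. As $R>K$, each of $x$ and $\bar x$ labels a clean wire. By (C1) and~\eqref{xor}, all clean wires labelled $x$ have one state, and all clean wires labelled $\bar x$ have the other. This defines the value of $x$. Now consider the $R$ copies of a clause of $\Phi_j$. At most $K$ are dirty. By Lemma~\ref{giant} and (C3), at most $20K$ are coupled with an unreliable clause. Since $R>21K$, some copy is of neither kind. Exactly one wire of this copy is on, and its wires are on precisely when their labels are true.
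\end{claimproof}

The rail of a fixed link of color $i$ has $2R$ blocks. Divide them into two {\it halves\/} of $R$ consecutive blocks. A half is {\it inner\/} if the hub at its end of the rail lies in $Z_i^+$. There are $2|Z_i^+|$ inner halves, and there are two other halves, at $a_i$ and $b_i$. The next claim says that the inner halves use up all the edges that $C$ can have at $Z_i^+$.

\begin{CLA}\label{sink}
Every edge of $C$ incident with $Z_i^+$ has its other end in the cell of a node of an inner half. Consequently, all nodes in $V_i$ outside the inner halves are clean.
\end{CLA}

\begin{claimproof}
Call an inner half {\it served\/} if some edge of $C$ joins $Z_i^+$ to the cell of one of its nodes. Let $p$ be the number of inner halves that are not served. At most $2|Z_i^+|$ edges of $C$ meet $Z_i^+$, and the served halves account for at least $2|Z_i^+|-p$ of them. So by~\eqref{home}, at most $p$ core clauses of color $i$ are dirty. By Lemma~\ref{giant}, at most $20p$ are unreliable.

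Consider an inner half that is not served. By~\eqref{home} its nodes are clean, and its port is not in $C$. Thus all its $R$ blocks are off, although the label $s_i$ is true. By~\eqref{read}, the $R$ core clauses coupled with these blocks are unreliable. By (C3), different halves give different clauses. Hence $Rp\le20p$, and so $p=0$. The inner halves therefore account for all edges of $C$ at $Z_i^+$. The second statement follows from~\eqref{home}.
\end{claimproof}

By Claim~\ref{sink}, all clauses and free links of color $i$ are clean, and all core clauses of color $i$ are reliable. By~\eqref{read}, the halves at $a_i$ and $b_i$ are on. Let $L$ be the set of free links of color $i$ that are on. Claim~\ref{decode} and (F2) give an $i$-plan $(L,U,\mathcal N)$. By (P2), for $z\in Z-Z_i$ the number of ports of color $i$ at $z$ that belong to $C$ is
\begin{equation}\label{ports}
0\ \text{ if }z\in U,\qquad 1\ \text{ if $z$ is in a name of }\mathcal N,\qquad 2\ \text{ otherwise.}
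\end{equation}
Let $J$ be the set of repair edges of $C$ with an end in $Z-Z_i$. By~\eqref{ports},
$$|J|\le 2|U|+qM\le K.$$
By~\eqref{home} and Claim~\ref{sink}, $J$ is also the set of repair edges of $C$ with no end in $V_i$. In particular, at most $K$ nodes outside $V_i$ are dirty.

\begin{CLA}\label{idle}
Every link of a color $j\ne i$ has more than $rK$ blocks that are clean and off. In particular, if it is clean, then it is off.
\end{CLA}

\begin{claimproof}
Take the solution of $\Phi_j$ given by Claim~\ref{decode}. Since $s_j$ is false, (F1) shows that the link has a false label. If it is free, then it is coupled with at least $R-K$ clean wires, and these are on. If it is fixed, then it is coupled with at least $2R-20K$ wires of reliable clauses, and these are on. At most $K$ of its own blocks are dirty. So by~\eqref{xor}, at least $R-21K>rK$ of its blocks are clean and off.
\end{claimproof}

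\begin{CLA}\label{exact}
Every name in $\mathcal N$ is assigned to a patch, and $J$ consists of exactly the repair edges of these names. Moreover, $C$ contains no port of a color other than $i$.
\end{CLA}

\begin{claimproof}
We compare $C$ with the edge set $Q$ consisting of
\begin{itemize}
\item the edges of $C$ with an end in $V_i$;
\item all cord edges with no end in $V_i$;
\item for each clean clause not of color $i$, the edges of $C$ on its rails;
\item for each dirty clause not of color $i$, the rail edges that would be used if its first wire were on and its other wires were off;
\item for each link not of color $i$, the rail edges that would be used if it were off.
\end{itemize}
By Claim~\ref{sink}, $Q$ and $C$ have the same edges at each vertex of $V_i\cup Z_i^+$. The cords at the inner halves lie inside $V_i$. So a cord edge leaving $V_i$ has an end in the cell of a clean node, and therefore belongs to $C$ and to $Q$. It follows that every vertex of $F-V_i$ has degree $2$ in $Q$. The degrees in $Q$ of the hubs of $Z-Z_i$ are given by~\eqref{ports}.

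Let $D$ be the symmetric difference of $Q$ and $E(C)$. The vertices of odd degree in $D$ are thus exactly the hubs in the names of $\mathcal N$. The set $D$ contains $J$, and $D-J$ consists of cord edges and rail edges with no end in $V_i$.

We next bound $|D-J|$. A cord edge in $D$ is not in $C$. It has an end in the interior of the cord, and that end is either omitted by $C$ or incident with $J$. So $D$ has at most $2(k+K)\le4K$ cord edges. By Claim~\ref{idle}, each rail edge in $D$ belongs to a dirty clause or dirty link not of color $i$. There are at most $K$ of these, and each has at most $d(28R+1)\le29dR$ rail edges. Hence $|D-J|\le K(29dR+4)$.

Let $I$ be the set of all incidence edges at the names of $\mathcal N$. These names are disjoint and have even size, so $I$ and $D$ have the same vertices of odd degree. Let $D'\subseteq E(A)$ be the sum modulo $2$ of $D-J$, $I$, and the edge sets of the paths $\pi(e)$ for $e\in J$. Since $\pi(e)$ has the same ends as $e$, the set $D'$ is even. Also,
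$$|D'|\le K(29dR+4)+K+K(r+2)\le g .$$
So $D'$ is an edge-disjoint union of short cycles. By~\eqref{girth}, it contains no incidence edge and no tie. Therefore the incidence edges of the paths $\pi(e)$, $e\in J$, which are distinct, are exactly the edges of $I$. This proves the first statement.

We now know that $D'\subseteq E(G_0)$, and that $D'$ differs from $D-J$ in at most $rK$ edges, all of them in $F$. Suppose that $C$ contains a port of a link $f$ whose color is not $i$. This port is not in $Q$, so it lies in $D'$, and hence on a short cycle contained in $D'$. A short cycle of $G_0$ has no cord edge, so this cycle contains the whole rail of $f$. However, the middle edge of a clean block of $f$ that is off lies in neither $C$ nor $Q$. By Claim~\ref{idle} there are more than $rK$ such edges, so one of them is not in $D'$. This is a contradiction.
\end{claimproof}

For $\nu\in\mathcal N$, let $(c_\nu,T_\nu,Y_\nu,\varphi_\nu)$ be the patch to which $\nu$ is assigned. By Claim~\ref{exact}, each $v\in V(F)$ is incident with exactly $\sum_{\nu\in\mathcal N}\varphi_\nu(v)$ edges of $J$. As $J\subseteq E(C)$, this sum is at most $2$.

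\begin{CLA}\label{disjoint}
If $\nu,\nu'\in\mathcal N$ are distinct, then $Y_\nu\cap B_{\rho+1}(T_{\nu'})=\emptyset$.
\end{CLA}

\begin{claimproof}
Otherwise $F$ has a path of length at most $\rho+1=2k+3$ from $Y_\nu$ to $T_{\nu'}$. Some vertex $u$ of this path is within distance $k+2$ of both ends. Then $B_k(u)\subseteq B_\rho(T_\nu)\cap B_\rho(T_{\nu'})$. By (P1), $|Y_\nu\cup Y_{\nu'}|\le k$. So by~\eqref{balls}, $B_k(u)$ has a vertex $v$ outside $Y_\nu\cup Y_{\nu'}$. But then $\varphi_\nu(v)+\varphi_{\nu'}(v)=4$.
\end{claimproof}

Let $\nu\in\mathcal N$. Since $\nu$ lies in some $Z_j$ with $j\ne i$, the color $j$ is permitted for its patch, and so $Y_\nu\cap V_i=\emptyset$. By Claim~\ref{disjoint} and the definition of a patch, no edge of $J$ meets $Y_\nu$. Thus no repair edge of $C$ meets $Y_\nu$. By Claim~\ref{exact}, no port in $C$ meets $Y_\nu$ either. Every vertex of $F-Y_\nu$ with a neighbor in $Y_\nu$ has $\varphi_\nu=2$, so both of its edges in $C$ go to hubs. Hence no edge of $C$ leaves $Y_\nu$. As $C$ has more than $k$ vertices, it omits all of $Y_\nu$.

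Let $z\in U$. By~\eqref{ports} and Claim~\ref{exact}, $C$ has no port and no repair edge at $z$. By Claim~\ref{sink}, it has no edge from $z$ to $\Omega$. So $C$ omits $z$.

The sets $Y_\nu$ are pairwise disjoint by Claim~\ref{disjoint}. By (P1), we have found $|U|+\sum_{\nu\in\mathcal N}|Y_\nu|=k$ vertices omitted by $C$.
\qed

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be sufficiently large in terms of $k$. For either choice of $\Omega$, the graph $G-\Omega$ has $n$ vertices, and its maximum degree is bounded in terms of $k$.

\medskip
{\bf \noindent Case 1: Cycles.}
Take $\Omega=\emptyset$. By Lemma~\ref{sound}, every cycle of $G$ omits at least $k$ vertices. By Lemma~\ref{complete}, the deletion of any $k$ vertices leaves a hamiltonian graph. So $G$ is $k$-hypohamiltonian.

\medskip
{\bf \noindent Case 2: Paths.}
Take $\Omega=\{\omega\}$ and put $G'=G-\omega$. The vertex $\omega$ is adjacent to all vertices of $G'$. So a path of $G'$ omitting fewer than $k$ vertices would extend to a cycle of $G$ omitting fewer than $k$ vertices, contrary to Lemma~\ref{sound}. For every set $X$ of $k$ vertices of $G'$, Lemma~\ref{complete} gives a hamiltonian cycle of $G-X$. Deleting $\omega$ from it leaves a spanning path of $G'-X$. So $G'$ is $k$-hypotraceable.
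\end{proof}

\end{document}
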